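\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Intersection homology K\"unneth theorems\\ for filtered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{2020 Mathematics Subject Classification:} Primary: 55N33, 55U25; Secondary: 55U10, 57N80

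\textbf{Keywords:} intersection homology, K\"unneth theorem, filtered space, Alexander--Whitney map

\begin{abstract}
Friedman proved a K\"unneth theorem for the intersection homology of pseudomanifolds and later extended it to CS sets. We study what happens without local cone neighborhoods. For intersection chains made of filtered simplices, we prove the theorem for all filtered spaces and all perversities. When the product carries the sum of the two perversities, we also construct a natural Alexander--Whitney map that is homotopy inverse to the cross product. For King's singular chains, we prove the theorem under a local contractibility condition, satisfied by filtered polyhedra and by Quinn's manifold homotopically stratified spaces. An example shows that the theorem for King's chains can fail if this condition is violated at a single point of one factor.
\end{abstract}

\section{Introduction}

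This paper asks how much the K\"unneth theorem for intersection homology depends on the local structure of the spaces involved. Goresky and MacPherson \cite{GM} introduced intersection homology for pseudomanifolds, but King's definition by singular chains \cite{Ki} makes sense on any space with a finite filtration by closed subsets. Excision, Mayer--Vietoris sequences and stratum-preserving homotopy invariance all hold in that generality. The K\"unneth theorem is known on a much smaller class of spaces.

King \cite{Ki} treated products in which one factor is a manifold. Cohen, Goresky and Ji \cite{CGJ} treated products of pseudomanifolds, for a single perversity that is nearly additive. Friedman \cite{F} then allowed arbitrary perversities $\bar p,\bar q$ on the two factors. He showed that $I^QH_*(X\times Y)$ is the homology of $I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y)$ when $Q$ agrees with $\bar p$ and $\bar q$ over the regular strata and equals $\bar p+\bar q$, $\bar p+\bar q+1$, or (under a torsion condition) $\bar p+\bar q+2$ on products of singular strata. The most general version known to us is \cite[Theorem 6.4.7]{Book}, for CS sets and Dedekind coefficients.

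The proofs for two singular factors compute in neighborhoods of the form $\R^i\times cL$ and patch the results together. They do not follow the acyclic models proof of Eilenberg and Zilber \cite{EZ}, which needs no hypothesis on the spaces. Intersection chains are not freely generated by simplices, and, as noted in \cite{F,FM}, the classical Alexander--Whitney map does not preserve them.

\medskip

We settle whether the K\"unneth theorem holds for all filtered spaces. The answer depends on the choice between two standard models for singular intersection chains. King's complex $I^{\bar p}C_*$ uses all singular simplices. The complex $I^{\bar p}C^F_*$ of Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST1,CST2} uses only the \emph{filtered} simplices, which meet each skeleton in an initial face. The two have the same homology on CS sets \cite{CST2}. Here is the simplest case of our main result, Theorem \ref{T: main}.

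\begin{corollary}\label{C: intro}
Let $X,Y$ be any filtered spaces, with any perversities $\bar p,\bar q$, and take coefficients in a Dedekind domain. The cross product
$$I^{\bar p}C^F_*(X)\otimes I^{\bar q}C^F_*(Y)\to I^{\bar p+\bar q}C^F_*(X\times Y)$$
is a natural chain homotopy equivalence. In particular,
$$I^{\bar p+\bar q}H^F_n(X\times Y)\cong\bigoplus_{i+j=n}I^{\bar p}H^F_i(X)\otimes I^{\bar q}H^F_j(Y)\ \oplus\bigoplus_{i+j=n-1}\Tor_1\big(I^{\bar p}H^F_i(X),I^{\bar q}H^F_j(Y)\big).$$
\end{corollary}

The homotopy inverse is an Alexander--Whitney map for intersection chains, given by an explicit recursion.

For King's chains we prove the theorem when small neighborhoods of each point contract to that point without changing strata before the last moment. For such spaces we also give a necessary and sufficient local condition on $Q$, which contains the theorems of Friedman. A hypothesis on the spaces cannot be avoided here. We construct $X$ and $Y$, with traditional perversities, for which the cross product is not surjective on homology, although the contractibility condition fails only at one point of $Y$.

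Several ingredients are adapted from earlier work. Our acyclic models argument has the form given by Barr and Beck \cite{BB}, with slices of a simplicial set as the models. The resolution in Lemma \ref{L: resolution} comes from Illusie's d\'ecalage \cite{Il}. Intersection chains of a simplicial complex are decomposed by initial faces in \cite{CST3}. The count of degrees that produces the range $0,1,2$ is that of \cite{CGJ,F}. The counterexample is in the spirit of the shrinking wedge of spheres of Barratt and Milnor \cite{BM}.

Section \ref{S: background} fixes the definitions. Section \ref{S: results} states the positive results, and Section \ref{S: proof} proves them. Section \ref{S: wild} contains the counterexample. The Appendix verifies the contractibility condition for homotopically stratified spaces.

\section{Background}\label{S: background}

\paragraph{Filtered spaces.}
A \emph{filtered space} is a Hausdorff space with closed subsets
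$$X=X^m\supset X^{m-1}\supset\cdots\supset X^{-1}=\emptyset.$$
The points of $X_i=X^i-X^{i-1}$ have \emph{level} $i$. The connected components of $X_i$ are the \emph{strata} of codimension $m-i$. Points and strata of level $m$ are \emph{regular}, and the others are \emph{singular}. We filter $X\times Y$ by the sum of the levels, so its strata are the products $S\times T$ of strata.

\begin{definition}\label{D: lcc}
A filtered space $X$ is \emph{locally conically contractible (LCC) at} $x$ if each open neighborhood $U$ of $x$ contains an open neighborhood $V$ of $x$ that admits a homotopy $h:V\times[0,1]\to U$ such that, for all $y\in V$,
$$h(y,0)=y,\qquad h(y,1)=x,\qquad h(y,t)\text{ has the level of $y$ for }t<1.$$
We say that $X$ is LCC if this holds at every point.
\end{definition}

Open subsets and products of LCC spaces are LCC. Radial contraction shows that CS sets, and hence stratified pseudomanifolds, are LCC. Straight-line contraction in open stars shows the same for any locally finite simplicial complex filtered by subcomplexes. Quinn's homotopically stratified metric spaces \cite{Q} are LCC if their strata are locally contractible (Proposition \ref{P: Quinn}). Spaces in these last two classes need not be CS sets.

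\paragraph{Intersection homology.}
Fix a commutative ring $R$. A \emph{perversity} $\bar p$ is any integer-valued function on the strata that is zero on the regular ones. The \emph{weight} of a stratum $S$, and of its points, is
$$\mu(S)=\codim S-\bar p(S).$$
A singular simplex $\sigma:\Delta^n\to X$ is \emph{allowable} if $\sigma^{-1}(S)$ lies in the $(n-\mu(S))$-skeleton of $\Delta^n$ for every $S$. In particular, an allowable $n$-simplex misses all strata of weight greater than $n$.

Let $C_*(X)$ be the singular chain complex over $R$ modulo the simplices contained in $X^{m-1}$. The complex $I^{\bar p}C_*(X)$ consists of the chains $\xi$ such that $\xi$ and $\bd\xi$ are combinations of allowable simplices. This is the non-GM, or tame, convention of \cite{Sa,Book}. It gives King's complex when all singular weights are at least $2$, as they are in \cite[Theorem 3.2]{F} and in Section \ref{S: wild}. Open subsets inherit levels and weights.

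\paragraph{Filtered simplices.}
Write $\Delta^j\subset\Delta^n$ for the face spanned by the vertices $0,\dots,j$. A singular simplex $\sigma$ is \emph{filtered} if the level of $\sigma$ is constant on each set $\Delta^j-\Delta^{j-1}$. Since skeleta are closed, these levels do not decrease with $j$. Filtered simplices form a simplicial set $\Sing^FX$. Using only these simplices defines the subcomplex $I^{\bar p}C^F_*(X)\subset I^{\bar p}C_*(X)$, with homology $I^{\bar p}H^F_*(X)$.

The set $\Delta^j-\Delta^{j-1}$ is connected, so a filtered simplex with vertices $v_0,\dots,v_n$ maps it into the stratum of $v_j$. Hence the simplex is allowable exactly when
\begin{equation}\label{E: allowable}
\mu(v_j)\le n-j\qquad\text{for all }j.
\end{equation}
It is zero in $C_*(X)$ exactly when $v_n$ is singular. We also have
$$\Sing^F(X\times Y)=\Sing^FX\times\Sing^FY.$$
Indeed, level is lower semicontinuous. If the sum of two levels is constant on a connected set, then both are continuous there, and hence constant.

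\paragraph{Standard properties.}
In both theories, and on every filtered space, the inclusion $IC_*(U)+IC_*(V)\to IC_*(U\cup V)$ is a quasi-isomorphism for open $U,V$. This gives Mayer--Vietoris sequences and excision; see \cite[Section 6.3]{Book} and \cite[Section 4]{CST2}. For $I^{\bar p}C_*$ we also use invariance under stratum-preserving homotopies and the isomorphism
\begin{equation}\label{E: Rk}
I^{\bar p}H_n(X)\cong I^{\bar p}H_{n+k}\big(X\times(\R^k,\R^k-0)\big)
\end{equation}
given by the cross product \cite[Section 6.3]{Book}.

A module-valued functor $G$ on open sets is \emph{pro-zero at} $x$ if each open neighborhood $U$ of $x$ contains another, $V$, such that $G(V)\to G(U)$ is zero. We use the same term for functors of pairs of neighborhoods of two points. The property passes to subfunctors, quotients and extensions.

\section{Products of filtered spaces}\label{S: results}

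Let $X,Y$ be filtered spaces with perversities $\bar p,\bar q$. The perversity $\bar p+\bar q$ on $X\times Y$ has value $\bar p(S)+\bar q(T)$ on $S\times T$. For any perversity $Q\ge\bar p+\bar q$, the shuffle cross product carries $I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y)$ into $I^QC_*(X\times Y)$ \cite{F,Book}, and it preserves filtered chains. We call
$$e(S,T)=Q(S\times T)-\bar p(S)-\bar q(T)$$
the \emph{excess} of $Q$. If $S$ and $T$ have weights $a$ and $b$, then $S\times T$ has $Q$-weight $a+b-e(S,T)$.

\begin{question}
For which filtered spaces, and which $Q$, is the cross product a quasi-isomorphism?
\end{question}

Recall that $R$ has \emph{weak dimension} at most $d$ if $\Tor^R_{d+1}$ vanishes identically. Fields have weak dimension $0$, Dedekind domains at most $1$, and $\Z[t]$ has weak dimension $2$.

\begin{theorem}\label{T: main}
Let $R$ have weak dimension $d\le2$. Suppose that $e(S,T)=0$ when $S$ or $T$ is regular, and that $0\le e(S,T)\le 2-d$ otherwise.
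\begin{enumerate}
\item For all filtered spaces $X$ and $Y$, the cross product
$$I^{\bar p}C^F_*(X)\otimes I^{\bar q}C^F_*(Y)\to I^QC^F_*(X\times Y)$$
is a quasi-isomorphism. If $Q=\bar p+\bar q$, it is a chain homotopy equivalence. In that case the inverse and the homotopies are natural for maps that preserve levels and weights.
\item If $X$ and $Y$ are LCC, the cross product
$$I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y)\to I^QC_*(X\times Y)$$
is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

Part (2) is a case of the following exact criterion.

\begin{theorem}\label{T: criterion}
Let $R$ have weak dimension $d\le2$, let $X,Y$ be LCC, and let $Q\ge\bar p+\bar q$. The following are equivalent.
\begin{enumerate}
\item[(i)] The cross product $I^{\bar p}C_*(U)\otimes I^{\bar q}C_*(V)\to I^QC_*(U\times V)$ is a quasi-isomorphism for all open sets $U\subset X$ and $V\subset Y$.
\item[(ii)] Whenever $x,y$ have weights $a,b$ and the excess $e$ at $(x,y)$ is positive, $H_n(I^{\bar p}C_*(U)\otimes I^{\bar q}C_*(V))$ is pro-zero at $(x,y)$ for all $n\ge a+b-e-1$.
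\end{enumerate}
Suppose that $x$ and $y$ are both singular. Then the condition in (ii) is automatic if $e\le2-d$. If $d\le1$ and $e=2$, it holds exactly when $\Tor_1(I^{\bar p}H_{a-2}(U),I^{\bar q}H_{b-2}(V))$ is pro-zero at $(x,y)$.
\end{theorem}

The next theorem links the two kinds of chains. It was proved for CS sets in \cite{CST2}; for a related comparison on simplicial complexes see \cite{CST3}.

\begin{theorem}\label{T: comparison}
If $X$ is LCC, then $I^{\bar p}C^F_*(X)\to I^{\bar p}C_*(X)$ is a quasi-isomorphism for every $\bar p$ and every $R$.
\end{theorem}

\begin{remark}
The restriction on $R$ in Corollary \ref{C: intro} and in the case $Q=\bar p+\bar q$ of Theorem \ref{T: main}(1) is purely algebraic. Theorem \ref{T: EZ} gives a natural equivalence over every commutative ring, with a slightly different complex in place of the tensor product.
\end{remark}

\begin{corollary}[Friedman \cite{F,Book}]
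Let $X,Y$ be CS sets and $R$ a Dedekind domain. Suppose that the excess is $0$ when either stratum is regular and lies in $\{0,1,2\}$ otherwise. Where $e(S,T)=2$, suppose also that the links of $S$ and $T$ satisfy
$$\Tor_1\big(I^{\bar p}H_{\codim S-2-\bar p(S)}(L_S),\,I^{\bar q}H_{\codim T-2-\bar q(T)}(L_T)\big)=0.$$
Then $I^QH_*(X\times Y)\cong H_*(I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y))$.
\end{corollary}
\begin{proof}
Distinguished neighborhoods $U\cong\R^i\times cL_S$ are cofinal. They have $I^{\bar p}H_{a-2}(U)\cong I^{\bar p}H_{a-2}(L_S)$, because chains of degree less than $a$ miss $S$. Now apply Theorem \ref{T: criterion}.
\end{proof}

The search for a diagonal on intersection chains was the motivation for \cite{F}. We obtain one at the chain level.

\begin{corollary}
Let $X$ be any filtered space and let $R$ have weak dimension at most $2$. If $\bar r(S)\le\bar p(S)+\bar q(S)-\codim S$ for all strata $S$, then the diagonal of $X$ induces a natural chain map
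$$I^{\bar r}C^F_*(X)\to I^{\bar p}C^F_*(X)\otimes I^{\bar q}C^F_*(X).$$
\end{corollary}
\begin{proof}
By \eqref{E: allowable}, the diagonal maps $I^{\bar r}C^F_*(X)$ into $I^{\bar p+\bar q}C^F_*(X\times X)$. Compose with the natural inverse from Theorem \ref{T: main}(1).
\end{proof}

Over a field, taking excess $2$ in the same way gives a diagonal on $I H^F_*$ of any filtered space in the full range of perversities of \cite{FM}. Chain-level cup products on a different complex, the blown-up cochains, are constructed in \cite{CST1}.

\section{Proof of Theorem \ref{T: main}}\label{S: proof}

We first treat filtered chains with $Q=\bar p+\bar q$, by acyclic models. Two inductions over the levels then raise $Q$ and admit all singular simplices. Theorems \ref{T: criterion} and \ref{T: comparison} are proved along the way. Tensor products of maps follow the Koszul sign rule.

\subsection{Simplicial preliminaries}

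A \emph{weighted simplicial set} is a simplicial set $K$ together with a division of its vertices into regular and singular ones and a weight function $\mu:K_0\to\Z$. We require that regular vertices have weight $0$ and that an edge starting at a regular vertex ends at one. Morphisms preserve the type and the weight of each vertex. In a product $K\times K'$, weights are added, and a vertex is regular when both its coordinates are.

A simplex is called regular or singular according to its last vertex. The singular simplices form a simplicial subset. Let $C(K)$ be the unnormalized chain complex of $K$ modulo this subset. Let $A(K)\subset C(K)$ be spanned by the regular simplices satisfying \eqref{E: allowable}. The boundary induces a map of free graded modules
$$\delta:A(K)\to C(K)/A(K),$$
and we put $I(K)=\ker\delta$. Thus $I(\Sing^FX)=I^{\bar p}C^F_*(X)$.

The face operator $d_0$ preserves both regularity and condition \eqref{E: allowable}. Therefore
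\begin{equation}\label{E: delta}
\delta\text{ is induced by }\sum_{j\ge1}(-1)^jd_j,
\end{equation}
and these faces do not change the first vertex. Most of what follows rests on this observation.

For two weighted simplicial sets, write $A=A(K)$, $A'=A(K')$, and so on, and define the complex
$$J(K,K')=\{\xi\in A\otimes A'\mid\bd\xi\in A\otimes A'\}.$$
Modulo $A\otimes A'$, the chains $(\bd\otimes1)\xi$ and $(1\otimes\bd)\xi$ involve disjoint sets of basis elements. Hence
\begin{equation}\label{E: J}
J(K,K')=\ker(\delta\otimes1)\cap\ker(1\otimes\delta)\subset A\otimes A'.
\end{equation}

\begin{lemma}\label{L: flat}
If $R$ has weak dimension at most $2$, then $I(K)$ and $I^{\bar p}C_*(X)$ are complexes of flat modules, and $J(K,K')=I(K)\otimes I(K')$.
\end{lemma}
\begin{proof}
Each of these modules is the kernel of a map $\delta$ between free modules, so $\Tor_1(\ker\delta,-)\cong\Tor_3(\coker\delta,-)=0$.

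Since $A'$ is free, $\ker(\delta\otimes1)=I\otimes A'$. On this submodule, $1\otimes\delta$ is the composite
$$I\otimes A'\to I\otimes(C'/A')\to A\otimes(C'/A').$$
The second map is injective because $C'/A'$ is free. The first has kernel $I\otimes I'$ because $I$ is flat.
\end{proof}

\paragraph{Slices.}
Let $\alpha$ be a $k$-simplex of $K$. The $n$-simplices of the \emph{slice} $K_\alpha$ are the $(k+1+n)$-simplices of $K$ with front $k$-face $\alpha$. Its face operators are $d_{k+1},\dots,d_{k+1+n}$, and its degeneracies are shifted likewise. Taking the back $n$-face defines a map $\pi:K_\alpha\to K$, along which we pull back types and weights. Slices commute with products, and a slice of a slice of $K$ is a slice of $K$. Conversely, every $K_\alpha$ is the slice at a vertex, either of $K$ or of the slice at the front $(k-1)$-face of $\alpha$.

Let $v$ be a vertex of weight $a$. The degenerate edge $\hat v=s_0v$ is a vertex of $K_v$ of weight $a$. The degeneracy $s_0$ of $K$ induces an operator $s$ of degree $1$ on $C(K_v)$, which adjoins $\hat v$ as a new first vertex. The simplicial identities give
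\begin{equation}\label{E: cone}
\bd s+s\bd=1-\eps.
\end{equation}
Here $\eps=0$ if $v$ is singular. If $v$ is regular, then all of $K_v$ is regular, and $\eps$ is the chain map that sends each vertex to $\hat v$ and vanishes in positive degrees. By \eqref{E: allowable},
\begin{equation}\label{E: s allowable}
s\big(A_n(K_v)\big)\subset A_{n+1}(K_v)\qquad\text{for }n\ge a-1.
\end{equation}
These two formulas imply the following.

\begin{lemma}\label{L: slice}
If the last vertex of $\alpha$ is singular of weight $a$, then $H_n(I(K_\alpha))=0$ for $n\ge a-1$.\qed
\end{lemma}

\subsection{Acyclic models}

\begin{theorem}\label{T: EZ}
Over any commutative ring, the cross product $J(K,K')\to I(K\times K')$ is a chain homotopy equivalence. The inverse and the homotopies can be chosen natural in $K$ and $K'$.
\end{theorem}

We check first that the map is defined. In a shuffle of an $n$-simplex with an $n'$-simplex, the vertex $(v_i,v'_j)$ is followed by $(n-i)+(n'-j)$ further vertices, and the last vertex is $(v_n,v'_{n'})$. So the cross product passes to $C\otimes C'$ and carries $A\otimes A'$ into $A(K\times K')$. Being a chain map, it carries $J$ into $I$.

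Let $G$ stand for either of the functors $J(K,K')$ and $I(K\times K')$. In both cases $G_0$ is free on the pairs of regular vertices, and the cross product is the identity in degree $0$. For a pair of vertices $w=(v,v')$, write $G(w)$ for the value of $G$ on $(K_v,K'_{v'})$. Let $\pi:G(w)\to G$ be the projection, and put $\mu(w)=\mu(v)+\mu(v')$. On the tensor product we abbreviate $\eps\otimes\eps$ to $\eps$.

\begin{lemma}\label{L: models}
Both functors $G$ have the following properties.
\begin{enumerate}
\item There is a natural decomposition $G_n=\bigoplus_wG_n^w$, with $G^w_n=0$ unless $n\ge\mu(w)$. There are natural maps $\lambda:G_n^w\to G_n(w)$ with $\pi\lambda\xi=\xi$.
\item Let $z\in G_N(w)$ be a cycle with $\eps z=0$ and $N\ge\mu(w)-1$. There is a chain $\Gamma z\in G_{N+1}(w)$, depending linearly and naturally on $z$, such that $\bd\Gamma z=z$.
\end{enumerate}
\end{lemma}
\begin{proof}
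(1) Sort the basis elements by their first vertex, or pair of first vertices. By \eqref{E: delta} and \eqref{E: J}, this decomposes $G_n$. The bound on $n$ is the case $j=0$ of \eqref{E: allowable}.

If $\sigma$ is an $n$-simplex with first vertex $v$, regard $\lambda\sigma=s_0\sigma$ as an $n$-simplex of $K_v$. Then $\pi\lambda\sigma=\sigma$, and $\lambda$ commutes with the $j$th face operator for $j\ge1$. By \eqref{E: delta} it commutes with $\delta$. We use this map for $I(K\times K')$, and we use $\lambda\otimes\lambda$ for $J$.

(2) For $I(K\times K')$, take $\Gamma=s$ on the slice $(K\times K')_w$ and use \eqref{E: cone} and \eqref{E: s allowable}.

For $J$, let $a=\mu(v)$ and $b=\mu(v')$. Let $\kappa$ be the operator on $C(K_v)$ that equals $s$ in degrees at least $a$ and is zero in lower degrees. The chain map $r=1-\bd\kappa-\kappa\bd$ is given by
$$r=\begin{cases}1&\text{in degrees}<a,\\ s\bd+\eps&\text{in degree }a,\\ 0&\text{in degrees}>a.\end{cases}$$
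It satisfies $\eps r=\eps$. (For both statements, note that $a=0$ if $\eps\ne0$.) Define
\begin{equation}\label{E: Gamma}
\Gamma=\kappa\otimes1+(1\otimes s+s\otimes\eps)(r\otimes1).
\end{equation}
By \eqref{E: cone},
$$\bd\Gamma+\Gamma\bd=(1-r)\otimes1+(1-\eps\otimes\eps)(r\otimes1)=1-\eps\otimes\eps.$$
Thus $\bd\Gamma z=z$. It remains to show that $\Gamma z\in A\otimes A'$, where $A$ and $A'$ now refer to the slices.

The term $(\kappa\otimes1)z$ lies in $A\otimes A'$ by \eqref{E: s allowable}. Let $z_a$ be the component of $z$ of bidegree $(a,N-a)$. By \eqref{E: J}, the chain $(\bd\otimes1)z_a$ lies in $A_{a-1}\otimes A'$. By \eqref{E: s allowable} it follows that $z'=(r\otimes1)z$ lies in $A\otimes A'$.

Every component of $z'$ has first degree at most $a$, and hence second degree at least $N-a\ge b-1$. So $(1\otimes s)z'\in A\otimes A'$. Finally, $(s\otimes\eps)z'$ vanishes unless $v'$ is regular. In that case $b=0$, and only the component of bidegree $(N,0)$ contributes. Since $N\ge a-1$, this term also lies in $A\otimes A'$.
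\end{proof}

\begin{proof}[Proof of Theorem \ref{T: EZ}]
We define a natural chain map $AW:I(K\times K')\to J(K,K')$ by induction on the degree, for all pairs $(K,K')$ at once. Let $AW_0$ be the identity. For $n\ge1$ and $\xi\in I_n^w(K\times K')$, set
\begin{equation}\label{E: AW}
AW_n(\xi)=\pi\,\Gamma\,AW_{n-1}(\bd\lambda\xi).
\end{equation}
The chain $z=AW_{n-1}(\bd\lambda\xi)$ is a cycle of $J(K_v,K'_{v'})$. If $\xi\ne0$, its degree is $n-1\ge\mu(w)-1$. Also $\eps z=0$: this is clear for $n>1$, and for $n=1$ it follows from $\eps\bd=0$. So Lemma \ref{L: models}(2) applies. The map $AW_n$ is natural, and naturality of $AW_{n-1}$ gives
$$\bd AW_n(\xi)=\pi AW_{n-1}(\bd\lambda\xi)=AW_{n-1}(\bd\xi).$$

Now let $\phi:G\to G$ be any natural chain map that is the identity in degree $0$. Put $h_0=0$. For $n\ge1$ and $\xi\in G^w_n$, put
$$h_n(\xi)=\pi\,\Gamma\big(\lambda\xi-\phi\lambda\xi-h_{n-1}\bd\lambda\xi\big).$$
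By induction, the chain in parentheses is a cycle of $G(w)$. Its degree is positive and at least $\mu(w)$. So $h_n$ is defined and natural, and $\bd h_n+h_{n-1}\bd=1-\phi$. Apply this to the two composites of $AW$ with the cross product.
\end{proof}

With Lemma \ref{L: flat}, this proves the case $Q=\bar p+\bar q$ of Theorem \ref{T: main}(1). Corollary \ref{C: intro} follows by the algebraic K\"unneth theorem, since submodules of free modules over a Dedekind domain are projective.

\subsection{Induction for filtered chains}

The next lemma takes the place of sheaf theory.

\begin{lemma}\label{L: resolution}
Let $\mu'\le\mu$ be two weight functions on $K$, with the same regular vertices. If $I^\mu(K_\alpha)\to I^{\mu'}(K_\alpha)$ is a quasi-isomorphism for every simplex $\alpha$, then so is $I^\mu(K)\to I^{\mu'}(K)$.
\end{lemma}
\begin{proof}
For either weight function, set
$$B_{k,n}=\bigoplus_{\alpha\in K_k}I_n(K_\alpha)\quad(k\ge0),\qquad B_{-1,n}=I_n(K).$$
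The elements of $B_{k,n}$ are combinations of $(k+1+n)$-simplices of $K$. Whether such a simplex is regular or allowable depends only on its back $n$-face. The operator $d=\sum_{i=0}^k(-1)^id_i$ preserves this face and commutes with the boundary of the slices. It makes $B$ an augmented double complex.

The operator $t=(-1)^{k+1}s_{k+1}$ also preserves the back $n$-face. It commutes with the $j$th face operator of the slices for $j\ge1$. By \eqref{E: delta}, it maps $B_{k,n}$ into $B_{k+1,n}$. The simplicial identities give $dt+td=1$, so the augmented rows are exact.

Hence $I(K)$ is quasi-isomorphic to the total complex of $(B_{k,n})_{k\ge0}$, compatibly with the change of weights. By hypothesis, that change is a quasi-isomorphism on every column.
\end{proof}

\begin{proposition}\label{P: filtered}
Let $W$ be a filtered space with perversities $P\le Q$, whose weights are $\mu\ge\mu'$. Put $K=\Sing^FW$. Suppose that, for each simplex $\alpha$ whose last vertex $w$ has $\mu'(w)<\mu(w)$,
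\begin{equation}\label{E: slice vanishing}
H_n(I^\mu(K_\alpha))=0\qquad\text{for }n\ge\mu'(w)-1.
\end{equation}
Then $I^PC^F_*(W)\to I^QC^F_*(W)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
By Lemma \ref{L: resolution}, it is enough to treat each slice $K_\alpha$. We use descending induction on the level $\ell$ of the last vertex $w$ of $\alpha$. If $w$ is regular, both weights vanish on $K_\alpha$ and there is nothing to prove. Suppose $w$ is singular, and put $c=\mu'(w)$.

In degrees at least $c-1$, both complexes have zero homology, by Lemma \ref{L: slice} and \eqref{E: slice vanishing}.

Let $K_\alpha^\circ\subset K_\alpha$ be the simplicial subset on the vertices of level greater than $\ell$. Its slices are slices of $K$ at simplices whose last vertex has level greater than $\ell$. By induction and Lemma \ref{L: resolution}, the two weights give the same homology on $K_\alpha^\circ$.

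Any other vertex of $K_\alpha$ is joined to $w$ by a path in $W_\ell$, so both of its weights are at least $c$. Thus $I_n(K_\alpha)=I_n(K^\circ_\alpha)$ for $n\le c-1$, for both weights. This gives the isomorphism on homology in degrees at most $c-2$.
\end{proof}

\begin{lemma}\label{L: Tor}
Let $R$ have weak dimension $d$. Let $E,E'$ be nonnegatively graded complexes of flat modules, with $H_i(E)=0$ for $i\ge a-1$ and $H_j(E')=0$ for $j\ge b-1$. Then $H_n(E\otimes E')=0$ for $n\ge a+b-3+d$. If $d\le1$, then $H_{a+b-3}(E\otimes E')$ is zero exactly when $\Tor_1(H_{a-2}(E),H_{b-2}(E'))$ is zero.

The same statements hold for functors of neighborhoods, with ``pro-zero'' in place of ``zero''.
\end{lemma}
\begin{proof}
Use the natural K\"unneth spectral sequence
$$\bigoplus_{i+j=t}\Tor_k\big(H_i(E),H_j(E')\big)\Rightarrow H_{k+t}(E\otimes E').$$
A summand is zero, or pro-zero, unless $k\le d$, $i\le a-2$ and $j\le b-2$. For $d\le1$ there are only two columns, so the sequence degenerates.
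\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}(1)]
It remains to apply Proposition \ref{P: filtered} to $W=X\times Y$ and $P=\bar p+\bar q$. Put $K=\Sing^FX$ and $K'=\Sing^FY$. The slices of $\Sing^FW$ are the products $K_\alpha\times K'_\beta$. Suppose that the excess $e$ at the last vertex of $(\alpha,\beta)$ is positive. Then the last vertices of $\alpha$ and $\beta$ are both singular, with weights $a$ and $b$, say.

By Theorem \ref{T: EZ} and Lemma \ref{L: flat}, $I(K_\alpha\times K'_\beta)\simeq I(K_\alpha)\otimes I(K'_\beta)$. By Lemmas \ref{L: slice} and \ref{L: Tor}, its homology vanishes in degrees at least $a+b-3+d$. This gives \eqref{E: slice vanishing}, because $a+b-e-1\ge a+b-3+d$.
\end{proof}

\begin{remark}
For $d=1$, the same proof allows $e(S,T)=2$ provided that $\Tor_1(H_{a-2}(I(K_\alpha)),H_{b-2}(I(K'_\beta)))=0$ for all $\alpha$ ending in $S$ and all $\beta$ ending in $T$.
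\end{remark}

\subsection{Induction for singular chains}

\begin{lemma}\label{L: cone}
Let $X$ be LCC at a singular point $x$ of weight $a$. Then $I^{\bar p}H_n$ and $I^{\bar p}H^F_n$ are pro-zero at $x$ for $n\ge a-1$.
\end{lemma}
\begin{proof}
Take $h:V\times[0,1]\to U$ as in Definition \ref{D: lcc}. For an $n$-simplex $\sigma$ of $V$, define an $(n+1)$-simplex $x*\sigma$ of $U$ by
$$tv_0+(1-t)u\mapsto h(\sigma(u),t).$$
Here $v_0$ is the first vertex of $\Delta^{n+1}$ and $u$ lies in the opposite face. For $t<1$ this point is in the stratum of $\sigma(u)$. So $x*\sigma$ is filtered if $\sigma$ is, and it lies in the singular set if $\sigma$ does. It is allowable if $\sigma$ is allowable and $n+1\ge a$.

Since $x$ is singular, $\bd(x*\xi)=\xi-x*\bd\xi$ in $C_*(U)$ in every degree. Hence intersection cycles of $V$ of degree $n\ge a-1$ bound in $U$.
\end{proof}

The following argument is the one classically used for Wilder's finiteness theorem; compare \cite[Section II.17]{Br}.

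\begin{lemma}\label{L: local}
Let $D$ be a functor from the open subsets of a Hausdorff space $W$ to nonnegatively graded complexes. Assume that $D(\emptyset)=0$ and that $D$ has natural Mayer--Vietoris sequences. Assume also that for each class in $H_*(D(W))$ there is a compact set $C$ such that the class comes from every open neighborhood of $C$. If each $H_n(D)$ is pro-zero at every point, then $D(W)$ is acyclic.
\end{lemma}
\begin{proof}
Write $H_n(U)=H_n(D(U))$. It suffices to prove the following by induction on $n$: if $C$ is a compact subset of an open set $U$, then there is an open $V$ with $C\subset V\subset U$ such that $H_n(V)\to H_n(U)$ is zero. This is trivial for $n<0$.

Fix $U$. By hypothesis, each compact $C\subset U$ is a finite union of compact sets for which such a $V$ exists. So suppose that $V_1,V_2$ work for $C_1,C_2$; we treat $C_1\cup C_2$. By induction there is an open set $O$ with $C_1\cap C_2\subset O\subset V_1\cap V_2$ such that $H_{n-1}(O)\to H_{n-1}(V_1\cap V_2)$ is zero. Choose disjoint open sets $O_i\supset C_i-O$, and put $V_i'=V_i\cap(O\cup O_i)$. Then $V'_i\supset C_i$ and $V_1'\cap V_2'\subset O$.

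The image in $H_n(V_1\cup V_2)$ of any class of $H_n(V_1'\cup V'_2)$ therefore has zero Mayer--Vietoris boundary. It comes from $H_n(V_1)\oplus H_n(V_2)$, so it maps to zero in $H_n(U)$.
\end{proof}

\begin{proposition}\label{P: singular}
Let $W$ be LCC, with perversities $P\le Q$ whose weights are $\mu\ge\mu'$. Suppose that, at each point $w$ with $\mu'(w)<\mu(w)$, the functor $I^PH^F_n$ is pro-zero for $n\ge\mu'(w)-1$. Then $I^PC^F_*(W)\to I^QC_*(W)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Put $D(U)=I^QC_*(U)/I^PC^F_*(U)$. This functor has Mayer--Vietoris sequences and compact supports. We show by descending induction on $\ell$ that $D(U)$ is acyclic for all open $U\subset W-W^{\ell-1}$. At the top level, $D(U)=0$. For the inductive step, Lemma \ref{L: local} reduces us to showing that $H_n(D)$ is pro-zero at each $w\in U$. If $w$ has level greater than $\ell$, this holds by induction.

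Let $w$ have level $\ell$, and put $c=\mu'(w)$. By the LCC condition, all points of level $\ell$ near $w$ lie in the stratum of $w$. So, for small neighborhoods $V$ of $w$, the allowable simplices of degree less than $c$ lie in $V-W^\ell$, for both perversities. By induction applied to $V-W^\ell$, the map
$$I^PH^F_n(V)\to I^QH_n(V)$$
is an isomorphism for $n\le c-2$. For $n\ge c-1$, its source and target are pro-zero at $w$, by Lemma \ref{L: cone} and the hypothesis. So its kernel and cokernel are pro-zero in all degrees. By the long exact sequence, each $H_n(D)$ is pro-zero at $w$.
\end{proof}

Theorem \ref{T: comparison} is the case $P=Q$.

\begin{proof}[Proof of Theorems \ref{T: criterion} and \ref{T: main}(2)]
For open sets $U\subset X$ and $V\subset Y$, consider the commutative square
$$\begin{CD}
I^{\bar p}C^F_*(U)\otimes I^{\bar q}C^F_*(V)@>\times>>I^{\bar p+\bar q}C^F_*(U\times V)\\
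@VVV@VVV\\
I^{\bar p}C_*(U)\otimes I^{\bar q}C_*(V)@>\times>>I^QC_*(U\times V).
\end{CD}$$
The top map is a quasi-isomorphism by Theorem \ref{T: main}(1). The left map is one by Theorem \ref{T: comparison} and Lemma \ref{L: flat}. Products of open sets form a basis of $X\times Y$, so condition (ii) is exactly the hypothesis of Proposition \ref{P: singular} for $P=\bar p+\bar q$. Thus (ii) implies that the right map is a quasi-isomorphism, which gives (i).

Conversely, a point of positive excess is singular in $X\times Y$ and has $Q$-weight $a+b-e$. So (i) implies (ii) by Lemma \ref{L: cone}. The last two assertions of Theorem \ref{T: criterion} follow from Lemmas \ref{L: cone} and \ref{L: Tor}. Theorem \ref{T: main}(2) is then immediate.
\end{proof}

\section{Wild filtrations}\label{S: wild}

We now show that the LCC hypothesis in Theorem \ref{T: main}(2) cannot be removed, even from one factor. We use the traditional perversities
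$$\bar p(k)=\max(0,k-4),\qquad\bar q(k)=\max(0,k-3),$$
where $k$ is the codimension.

\begin{theorem}\label{T: counter}
There are an LCC space $X$ and a compact filtered space $Y$, which is LCC except at one point, with the following property. Let $R$ be any nonzero commutative ring. Let $Q$ be any perversity whose excess is $0$ when either stratum is regular and lies in $\{0,1,2\}$ otherwise. Then the cross product
$$H_7\big(I^{\bar p}C_*(X)\otimes I^{\bar q}C_*(Y)\big)\to I^QH_7(X\times Y)$$
is not surjective.
\end{theorem}

A finite sum of cross products involves only finitely many classes of $X$. We will construct one cycle of $X\times Y$ from which infinitely many independent classes of $X$ can be extracted.

\begin{proof}
\emph{The spaces.} Let $M$ be the quotient of $D^5\times T^2$ in which each torus $\{z\}\times T^2$ with $z\in S^4=\bd D^5$ is collapsed to a point. Let $f:M\to D^5$ be the projection. Then $M$ is the join $S^4*T^2$, a compact oriented $7$-dimensional pseudomanifold, and we regard $S^4$ as a subset of it.

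Fix $z_0\in S^4$. Choose disjoint closed half-balls $E_1,E_2,\dots$ in $D^5-\{z_0\}$, centered at points of $S^4$ and converging to $z_0$. In $E_i$, choose a smooth $4$-disk $D_i$ and a smooth arc $\gamma_i$, both neatly embedded in $D^5$, that meet transversally in a single interior point. (Let $D_i$ cut off a smaller half-ball, and let $\gamma_i$ run from the inside of it to the outside.) Choose tubular neighborhoods $D_i\times[-1,1]$ and $\gamma_i\times D^4$ in $E_i$ so thin that their intersections with $S^4$,
$$A_i=\bd D_i\times[-1,1]\qquad\text{and}\qquad B_i=\bd\gamma_i\times D^4,$$
are disjoint. We may assume that $\gamma_i$ meets $D_i\times[-1,1]$ in one fiber. Put $A=\bigcup A_i$ and $B=\bigcup B_i$.

Let $Y$ be $M$, filtered by $Y^0=\{z_0\}$, $Y^4=B\cup\{z_0\}$ and $Y^7=M$. Here and below, a skeleton that is not listed equals the preceding one. All singular points of $Y$ have weight $3$.

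Let $M'$ be $M-\{z_0\}$, with singular set $A$ in codimension $3$. Let $X=\{o\}\cup(M'\times(0,1))$ be the open cone on $M'$, in which the sets $\{o\}\cup(M'\times(0,t))$ form a neighborhood basis of $o$. Filter it by $X^0=\{o\}$, $X^5=\{o\}\cup(A\times(0,1))$ and $X^8=X$. The points of $A\times(0,1)$ have weight $3$, and $o$ has weight $4$.

Near a point of $S^4-\{z_0\}$, each of $M'$ and $Y$ looks like $\R^4\times cT^2$. The singular set there is empty, a half-space of $\R^4$, or all of $\R^4$. Radial contraction, in these charts and in the cone $X$, shows that $X$ and $Y-\{z_0\}$ are LCC.

\medskip
\emph{The class.} Choose a continuous function $\rho:M\to[0,1)$ that vanishes only at $z_0$. Define a continuous map $g:M\to X$ by $g(z_0)=o$ and $g(u)=(u,\rho(u))$ otherwise. Triangulate $M$ with $S^4$ as a subcomplex and $z_0$ as a vertex. Let $\theta$ be the image of the fundamental cycle under $(g,\mathrm{id}):M\to X\times Y$.

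Since $A\cap B=\emptyset$, the $(\bar p+\bar q)$-weight pulls back to $3$ on $A\cup B$, to $7$ at $z_0$, and to $0$ elsewhere. The set $A\cup B$ lies in the $4$-skeleton, and $z_0$ lies in the $0$-skeleton. So $\theta$ is a $(\bar p+\bar q)$-allowable integral $7$-cycle.

We claim that its class is not in the image of the cross product. We may pass from $R$ to a residue field and enlarge $Q$. So assume that $R$ is a field and that the excess is $2$ on all products of singular strata. From now on we omit perversities from the notation.

\medskip
\emph{Detecting classes of $X$.} The set $P_i=f^{-1}(D_i)$ has an open neighborhood $P_i\times\R$ in $M'$. On it the weights are pulled back from $P_i$, whose singular set $\bd D_i$ has weight $3$. Allowable chains of degree at most $2$ miss this set, so $IH_1(P_i)\cong H_1(T^2)$. Similarly, allowable chains of degree at most $3$ miss $o$, so $IH_2(X)\cong IH_2(M')$. Using excision and \eqref{E: Rk}, define
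$$\varphi_i:IH_2(X)\cong IH_2(M')\to IH_2(M',M'-P_i)\cong IH_1(P_i)\cong H_1(T^2).$$

The set $N_j=f^{-1}(\gamma_j)$ is a suspension of $T^2$. It is disjoint from $A\cup\{z_0\}$, so $g$ maps it into the regular part of $X$ and induces a map $g_*:H_2(N_j)\to IH_2(X)$. If $i\ne j$, then $N_j$ misses $P_i$, and $\varphi_ig_*=0$ on $H_2(N_j)$. If $i=j$, then $N_j$ crosses $P_j$ in a single torus. In that case $\varphi_jg_*$ is, up to sign, the suspension isomorphism
$$\Sigma^{-1}:H_2(N_j)\to H_2(N_j,N_j-T^2)\cong H_1(T^2).$$

\medskip
\emph{Extracting classes from $\theta$.} In $Y$, the set $N_j$ has an open neighborhood $N_j\times\R^4$. On it the weights are pulled back from $N_j$, whose two suspension points have weight $3$. As before, $IH_1(N_j)\cong H_1(T^2)$. Both $X$ and $N_j$ are LCC, so Theorem \ref{T: main}(2) applies to $X\times N_j$. Together with excision and \eqref{E: Rk}, it defines a map
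\begin{multline*}
\Psi_j:IH_7(X\times Y)\to IH_7\big(X\times(Y,Y-N_j)\big)\cong IH_3(X\times N_j)\\
\cong\bigoplus_kIH_k(X)\otimes IH_{3-k}(N_j)\to IH_2(X)\otimes IH_1(N_j).
\end{multline*}
Consider a cross product $x\times y$ of homogeneous classes. By naturality and associativity of the cross product, $\Psi_j(x\times y)$ is zero unless $x$ has degree $2$, and in that case it lies in $x\otimes IH_1(N_j)$.

We compute $\Psi_j(\theta)$. The fundamental class of $M$ restricts to $\pm[N_j]\times[\R^4]$ in $IH_7(N_j\times(\R^4,\R^4-0))$. Indeed, that group is one-dimensional and is detected by the orientation at a regular point. The map $g$ sends the whole neighborhood $N_j\times\R^4$ into the regular part of $X$. So
$$(n,u,t)\mapsto\big(g(n,tu),n,u\big)\in X\times N_j\times\R^4$$
is a stratum-preserving homotopy. It shows that $\theta$ restricts to $\pm(g,\mathrm{id})_*[N_j]$ in $IH_3(X\times N_j)$. Therefore
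$$\Psi_j(\theta)=\pm(g_*\otimes1)\Delta_j.$$
Here $\Delta_j\in H_2(N_j)\otimes IH_1(N_j)$ is the $(2,1)$-component of the diagonal class of $N_j\times N_j$, where the first factor is unfiltered.

Restricting the first factor to the middle torus takes the diagonal class of $N_j$ to plus or minus that of $T^2$. Hence, for a standard basis $m,l$ of $H_1(T^2)$,
$$(\Sigma^{-1}\otimes1)\Delta_j=\pm(m\otimes l-l\otimes m)\ne0.$$
We conclude that
\begin{equation}\label{E: matrix}
(\varphi_i\otimes1)\Psi_j(\theta)\ne0\quad\text{if and only if}\quad i=j.
\end{equation}

\medskip
\emph{Conclusion.} Suppose that the class of $\theta$ is a finite sum $\sum x_k\times y_k$. Let $V\subset IH_2(X)$ be the finite-dimensional span of those $x_k$ that have degree $2$. Then $\Psi_j(\theta)\in V\otimes IH_1(N_j)$ for all $j$. By \eqref{E: matrix}, applying a suitable linear functional to the second factor gives $v_j\in V$ with $\varphi_j(v_j)\ne0$ and $\varphi_i(v_j)=0$ for $i\ne j$. These infinitely many vectors are linearly independent, which is a contradiction.
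\end{proof}

\begin{remark}
There are also compact examples. Let $X'$ be $M$, filtered by $\{z_0\}\subset A\cup\{z_0\}\subset M$ in dimensions $0,4,7$. Then $g:X'\to X$ preserves $\bar p$-weights, and $\theta$ comes from $X'\times Y$. So for $Q=\bar p+\bar q$ the cross product is not surjective for $X'\times Y$ either.
\end{remark}

\begin{corollary}
The map $I^QH^F_7(X\times Y)\to I^QH_7(X\times Y)$, for $Q=\bar p+\bar q$ and field coefficients, is not surjective. Thus Theorem \ref{T: comparison} does not extend to all filtered spaces.
\end{corollary}
\begin{proof}
By Theorem \ref{T: main}(1), every class in its image is a sum of cross products.
\end{proof}

King's theorem allows one factor to be an arbitrary filtered space when the other is a manifold. By Theorem \ref{T: counter}, the manifold cannot be replaced by an arbitrary LCC space. We do not know whether it can be replaced by a pseudomanifold; our proof uses the infinite-dimensional local homology of $X$ at $o$.

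\appendix

\section{Appendix: Homotopically stratified spaces}

Let $(X,d)$ be a filtered metric space that is homotopically stratified by the sets $X_i$, in the sense of Quinn \cite{Q}. We use two results of Hughes \cite[Section 6]{Hu}, applied to a skeleton $X^i$.
\begin{enumerate}
\item There are a neighborhood $N$ of $X^i$ and a homotopy $r:N\times[0,1]\to X$ that starts at the inclusion, fixes $X^i$, ends in $X^i$, and preserves levels for $t<1$.
\item Consider the space of paths $\omega$ with $\omega(0)\in X^i$ and with $\omega((0,1])$ contained in a single $X_k$, $k>i$. Evaluation at $0$ is a stratified fibration from this space to $X^i$. That is, level-preserving homotopies in $X^i$ lift to homotopies of paths along which $k$ is constant.
\end{enumerate}

\begin{proposition}\label{P: Quinn}
If each $X_i$ is locally contractible, then $X$ is LCC.
\end{proposition}
\begin{proof}
Let $x\in X_i$, and let $U$ contain the ball of radius $2\epsilon$ about $x$. Let $U'$ be the ball of radius $\epsilon$. Choose a neighborhood $V_0$ of $x$ in $X_i$ and a contraction $\gamma:V_0\times[0,1]\to X_i\cap U'$ to $x$. Choose an open neighborhood $V\subset N-X^{i-1}$ of $x$ such that $r(V\times[0,1])\subset U'$ and $r(V\times1)\subset V_0$.

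For $y\in V-X_i$, put $\omega_{y,0}(u)=r(y,1-u)$. By (2), these paths extend to a continuous family $\omega_{y,t}$, $0\le t\le1$, such that $\omega_{y,t}(0)=\gamma(r(y,1),t)$ and $\omega_{y,t}(u)$ has the level of $y$ for $u>0$. A partition of unity gives a continuous function $\eta:(V-X_i)\times[0,1)\to(0,1]$ such that
\begin{equation}\label{E: control}
d\big(\omega_{y,t}(u),\omega_{y,t}(0)\big)<\min\{\epsilon,\ d(y,X^i),\ 1-t\}\qquad\text{for }u\le\eta(y,t).
\end{equation}

The required homotopy has two stages. In the first, points of $X_i$ stay fixed, and any other point $y$ moves along $r(y,\cdot)$ to $\omega_{y,0}(\eta(y,0))$. This is continuous because $r$ fixes $X_i$.

In the second stage, a point $y\in X_i$ follows $\gamma(y,t)$. Any other point follows $\omega_{y,t}(\eta(y,t))$ for $t<1$ and is sent to $x$ at $t=1$. By \eqref{E: control}, this stage stays in $U$ and is continuous, both at points of $X_i$ and at $t=1$. Levels are preserved until the end of the second stage.
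\end{proof}

\end{document}
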